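\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\SL}{\mathcal L}
\newcommand{\SJ}{\mathcal J}
\newcommand{\SP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Unfair weighted tilings]{Unfair weighted tilings of compact sets and weighted tilings of convex polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^n$ have positive measure. We call a pair of measures $(\mu,\nu)$ a weighted tiling of $E$ if $\mu*\nu$ is Lebesgue measure on $E$, and call it fair if $x+y$ determines $x$ for $\mu\times\nu$-almost all $(x,y)$. The unfair $0$--$1$ polynomial conjecture predicts fairness for finite sets of integers, and a theorem of Lewis gives it for an interval.

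We show that the continuous form of the conjecture is false. There are independent bounded random variables $X,Y$ such that $X+Y$ is uniformly distributed on its support, while the conditional law of $X$ given $X+Y$ has no atoms.

We also show that a weighted tiling of a bounded set, or of any subset of a convex polyhedral cone, is fair as soon as one of $\mu$, $\nu$, $E$ has a centre of symmetry. As an application, weighted tilings of cones by even functions are ordinary translation tilings.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $E\subset\R^n$ be a Borel set of positive measure, and let $\SL_E$ be the restriction of Lebesgue measure to $E$. The translates $T+t$, $t\in\SJ$, tile $E$ up to a null set precisely when
$$\SL_T*\delta_{\SJ}=\SL_E,\qquad \delta_\SJ=\sum_{t\in\SJ}\delta_t.$$
Tilings of half-lines and quadrants were studied by de Bruijn \cite{deB}, Niven \cite{Niven} and Odlyzko \cite{Od}. Yang and Zhang \cite{YZ} treated convex polyhedral cones and applied their results to self-affine tiles. In these works the tile and the translations carry no weights. Our aim is to find out whether the equation $\mu*\nu=\SL_E$, with positive factors, already forces the structure of a tiling.

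\begin{defi}
A pair $(\mu,\nu)$ of positive Radon measures on $\R^n$ is a \emph{weighted tiling} of $E$ if $\mu*\nu=\SL_E$.

It is \emph{fair} if there is a Borel map $\pi:\R^n\to\R^n$ with $\pi(x+y)=x$ for $\mu\times\nu$-almost every $(x,y)$. Otherwise it is \emph{unfair}.
\end{defi}

So a fair weighted tiling is a direct sum in the sense of measure. Every translation tiling is fair.

\begin{remark}\label{rem:discrete}
Let $a,b\ge0$ be finitely supported on $\Z$, with $a*b=1_S$. Then $\mu=\sum a_i\delta_i$ and $\nu=\sum b_j\SL_{[j,j+1]}$ form a weighted tiling of $S+[0,1]$. It is fair if and only if each point of $S$ has just one representation in $\supp a+\supp b$. This happens if and only if $a$ and $b$ are constant on their supports. Indeed, uniqueness gives $a_ib_j=1$ for all pairs. Conversely, if $a$ and $b$ are constant, the least point of $S$ shows that the product of the two constants is $1$.
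\end{remark}

\subsection{Unfair weighted tilings}

Around 1969 Letac asked whether two independent, finitely supported, integer-valued random variables must be uniform when their sum is uniform on its support. The affirmative answer is the \emph{unfair $0$--$1$ polynomial conjecture}; see \cite{Ghi} for its history and \cite[Problem 28]{Green}. By Remark \ref{rem:discrete}, it says that the weighted tilings described there are fair. Krasner and Ranulac \cite{KR} proved it when $S$ is an interval of integers, and their argument covers every symmetric $S$. Recent partial results are in \cite{Dvo,Ghi,Hare,Has}.

In the continuous setting, Lewis \cite{Lewis} described all weighted tilings of a bounded interval; see also Gabardo and Lai \cite{GL}. Each arises by sharing out the digits of a mixed radix expansion between the two summands, so each is fair. Unfair weighted tilings of a half-line are easy to find, and examples of Sawin and Malyshev are recorded in \cite{Ghi}. To our knowledge no unfair weighted tiling of a bounded set was known. Our main result shows that they exist, with any prescribed pair of finite sets as their large-scale shape.

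\begin{thm}\label{thm:unfair}
Let $A,B\subset\Z$ be finite and non-empty, let $\lambda$ be the largest number of representations of an integer as $a+b$ with $a\in A$, $b\in B$, and let $0<\varepsilon<1$. There exist independent bounded real random variables $X,Y$ such that

$(i)$ $X+Y$ is uniformly distributed on the compact set $E=\supp X+\supp Y$, and $|E|\ge(1-\varepsilon)\,\#A\,\#B/\lambda$;

$(ii)$ for almost every $z\in E$, the conditional law of $X$ given $X+Y=z$ has no atoms;

$(iii)$ $\lfloor X\rfloor$ is uniform on $A$ and $\lfloor Y\rfloor$ is uniform on $B$.
\end{thm}

After scaling, the laws of $X$ and $Y$ form an unfair weighted tiling of $E$. Products with a cube give examples in every $\R^n$. The next corollary shows that Lewis's theorem fails badly on sets that are almost intervals.

\begin{cor}\label{cor:interval}
Let $m\ge2$ and $\delta>0$. We can choose $X,Y$ so that $E$ fills a proportion at least $1-\delta$ of an interval, $\lfloor X\rfloor$ is uniform on $\{0,\dots,m-1\}$, and
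$$\EE\sum_{a=0}^{m-1}\Big(\PP\big(\lfloor X\rfloor=a\mid X+Y\big)-\frac1m\Big)^2<\delta.$$
\end{cor}

\begin{remark}
The variables we construct are not finitely supported, and \emph{we do not settle Letac's original question}. Theorem \ref{thm:unfair} shows that no argument valid for all bounded random variables can prove the conjecture.
\end{remark}

\subsection{Weighted tilings with a centre of symmetry}

As in \cite{YZ}, a \emph{convex polyhedral cone} is the set of non-negative combinations of finitely many vectors in an open half-space. It is \emph{irregular} if it has more extreme rays than its dimension. Every bounded set lies in a translate of such a cone. We call a measure \emph{symmetric} if it is invariant under $x\mapsto 2p-x$ for some $p$.

\begin{thm}\label{thm:sym}
Let $(\mu,\nu)$ be a weighted tiling of a set $E$ contained in a translate of a convex polyhedral cone.

$(i)$ If one of $\mu$, $\nu$, $\SL_E$ is symmetric, then $(\mu,\nu)$ is fair.

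$(ii)$ If $\SL_E$ is symmetric, then so are $\mu$ and $\nu$.
\end{thm}

For finite sets of integers, (i) is known by an induction on coefficients \cite{KR,Has}. Our proof requires no regularity of $\mu$, $\nu$ or $E$. It applies, for instance, to all symmetric convex bodies and to all self-affine tiles with symmetric digit sets. By Theorem \ref{thm:unfair}, the symmetry assumption cannot be dropped, even for compact $E\subset\R$.

When one factor is a function, we obtain an ordinary tiling.

\begin{cor}\label{cor:function}
Let $E$ be as in Theorem \ref{thm:sym}, let $g\ge0$ be integrable, and let $(g\,dx,\nu)$ be a weighted tiling of $E$. If $g\,dx$ or $\SL_E$ is symmetric, then
$$g=w^{-1}1_T\ \text{ a.e.},\qquad \nu=w\,\delta_\SJ$$
for some $w>0$, some Borel set $T$ and some locally finite set $\SJ$.
\end{cor}

\begin{cor}\label{cor:cone}
An irregular $n$-dimensional convex polyhedral cone in $\R^n$ has no weighted tiling $(g\,dx,\nu)$ in which $g$ is even, integrable, and positive almost everywhere on its support.
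\end{cor}

Throughout, $|E|$ is Lebesgue measure, $\#A$ is cardinality, $\F_2=\Z/2\Z$, and $\widehat\mu(\eta)=\int e^{-2\pi i\langle\eta,x\rangle}d\mu(x)$.

The proof of Theorem \ref{thm:unfair} occupies Sections 2--5. In Section 3 we adjoin finite groups to $\Z$ so that the number of representations of each point performs a gambler's ruin. In Section 4 we remove these groups at an arbitrarily small cost. In Section 5 we alternate the two operations and pass to a limit. The scheme is in the spirit of convex integration, and the detour through an auxiliary finite group is familiar from the work of Greenfeld and Tao \cite{GT}. Theorem \ref{thm:sym} is proved in Section 6, and its corollaries in Section 7.

\section{\textbf{Preliminaries on configurations}}

For finite subsets $A,B$ of an abelian group, write
$$r(z)=\#\{(a,b)\in A\times B:\ a+b=z\}.$$

\begin{defi}
A \emph{configuration} in $\Z\times\F_2^d$ is a quadruple $\SP=(A,B,\lambda,h)$, where $A,B\subset\Z\times\F_2^d$ are finite and non-empty, $\lambda\ge\max r$ is an integer, and $h>0$. Its \emph{level} and \emph{efficiency} are
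$$c=\frac{2^d\lambda}{h\,\#A\,\#B},\qquad e=\frac{\#A\,\#B}{\lambda\,\#(A+B)}.$$
The \emph{cell} of a point with first coordinate $i$ is the interval $[hi,h(i+1)]$.
\end{defi}

We have $e\le1$, with equality exactly when $r$ takes only the values $0$ and $\lambda$.

A \emph{labelling} is a map from $A$ to a finite set. Let $r_\omega(z)$ count the representations $z=a+b$ in which $a$ has label $\omega$. The \emph{overlap} of the labelling is
$$q=\frac{Q}{\lambda\,\#A\,\#B},\qquad Q=\sum_z\sum_{\omega\ne\omega'}r_\omega(z)r_{\omega'}(z).$$
Since $\sum_zr(z)^2\le\lambda\,\#A\,\#B$, we have
\begin{equation}\label{eq:diag}
\sum_\omega\sum_zr_\omega(z)^2\le(1-q)\,\lambda\,\#A\,\#B.
\end{equation}

\begin{defi}
A configuration $\SP'=(A',B',\lambda',h')$ is a \emph{refinement} of $\SP$ if it comes with \emph{parent} maps $A'\to A$ and $B'\to B$, each having fibres of constant size, such that the cell of every child lies in the cell of its parent. Children inherit the labels of their parents.
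\end{defi}

A refinement of a refinement is a refinement. Primes denote the quantities attached to $\SP'$.

\section{\textbf{Splitting of configurations}}

\begin{lemma}\label{lem:split}
Let $\SP$ be a configuration in $\Gamma=\Z\times\F_2^d$. There are a non-trivial group $G=\F_2^{d'}$ and a refinement $\SP'$ in $\Gamma\times G$ such that

$(i)$ $\lambda'=\lambda$, $h'=h$, $c'=c$, and $\#A'\,\#B'=\#G\,\#A\,\#B$;

$(ii)$ if $r(z)\in\{0,\lambda\}$, then $r'(z,g)=r(z)$ for all $g\in G$; otherwise $r'(z,g)$ takes each of the values $r(z)\pm1$ for half of the $g\in G$;

$(iii)$ $q'=q$ for every labelling.
\end{lemma}

\begin{proof}
Let $D,H,V$ be the three subgroups of order two in $\F_2^2$. The convolution of the indicators of two different ones is identically $1$, whereas $1_D*1_D=2\cdot1_D$.

For every $u$ with $0<r(u)<\lambda$, select one representation $u=a_u+b_u$. Put $G=(\F_2^2)^{A+B}$. For $a\in A$ and $b\in B$, define product subsets of $G$ by
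$$\Phi_a=\prod_{u\in A+B}\Phi_{a,u},\qquad \Psi_b=\prod_{u\in A+B}\Psi_{b,u}.$$
Here $\Phi_{a,u}=D$ if $a_u$ is defined and equals $a$, and $\Phi_{a,u}=H$ otherwise. Likewise $\Psi_{b,u}=D$ if $b_u$ is defined and equals $b$, and $\Psi_{b,u}=V$ otherwise. Let
$$A'=\{(a,g):a\in A,\ g\in\Phi_a\},\qquad B'=\{(b,g):b\in B,\ g\in\Psi_b\},$$
with the obvious parent maps, and keep $\lambda$ and $h$. Every element has $\sqrt{\#G}$ children, which gives (i).

We have $\Phi_{a,u}=\Psi_{b,u}$ only when $(a,b)=(a_u,b_u)$, and then $u=a+b$. Therefore
$$
1_{\Phi_a}*1_{\Psi_b}(g)=
\begin{cases}
2\cdot1_D(g_{a+b}),&\text{if $(a,b)$ is a selected pair},\\
1,&\text{otherwise}.
\end{cases}
$$
Summing over $a+b=z$ gives (ii). In particular $r'\le\lambda$, so $\SP'$ is a configuration.

For each $z$, at most one of the numbers $r_\omega(z)$ is changed, and its change has mean zero over $g\in G$. The expression $\sum_{\omega\ne\omega'}r_\omega r_{\omega'}$ is affine in each variable separately. Hence $Q'=\#G\cdot Q$, and (iii) follows.
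\end{proof}

\begin{lemma}\label{lem:ruin}
Under repeated application of Lemma \ref{lem:split}, the efficiency tends to $1$.
\end{lemma}

\begin{proof}
After $t$ applications we have sets $A_t,B_t\subset\Gamma\times G_t$ with representation function $r_t$. Fix $z\in A+B$ and choose $g\in G_t$ uniformly. By Lemma \ref{lem:split}(ii), $r_t(z,g)$ is distributed as the position at time $t$ of a simple random walk started at $r(z)$ and stopped at $0$ and $\lambda$. This walk is absorbed almost surely, and it is absorbed at $\lambda$ with probability $r(z)/\lambda$. Thus
$$\frac{\#(A_t+B_t)}{\#G_t}\longrightarrow\sum_z\frac{r(z)}{\lambda}=\frac{\#A\,\#B}{\lambda}.$$
As $\#A_t\,\#B_t=\#G_t\,\#A\,\#B$, the lemma follows.
\end{proof}

\section{\textbf{From $\Z\times\F_2^d$ to $\Z$}}

We replace a coordinate in $\F_2$ by the parity of an integer. This integer ranges over a short window for $A$ and a much longer one for $B$, so that carries are rare.

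\begin{lemma}\label{lem:unroll}
Let $\SP$ be a configuration in $\Z\times\F_2^d$ with $d\ge1$. Let $s\ge2$ be an integer and put $\rho=(s-1)/(s+1)$. There is a refinement $\SP'$ in $\Z\times\F_2^{d-1}$ with
$$\lambda'=(s+1)\lambda,\qquad h'=\frac h{2s^2},\qquad c'=\frac{s+1}{s}\,c,\qquad e'\ge\rho e,$$
and with $q'\ge\rho q$ for every labelling. Moreover, if $a\in A$ has first coordinate $i$, the cells of its children lie in $[hi,h(i+1/s)]$.
\end{lemma}

\begin{proof}
Put $L=2s^2$, and write points as $(i,x,u)\in\Z\times\F_2\times\F_2^{d-1}$. The children of $(i,x,u)$ are the points $(Li+t,u)$ with $t\equiv x\pmod2$, where the \emph{offset} $t$ ranges over
$$0\le t<2s\ \text{ for }A,\qquad 0\le t<L\ \text{ for }B.$$
A child determines its parent. Hence $\#A'=s\,\#A$ and $\#B'=s^2\,\#B$. With $\lambda'$ and $h'$ as stated, the formula for $c'$ and the assertions about cells follow.

Fix a point $(Li+t,v)$ with $0\le t<L$, and let $x$ be the parity of $t$. If two children with offsets $t_1,t_2$ add up to this point, then one of the following holds:
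\begin{itemize}
\item $t_1+t_2=t$, the parents add up to $(i,x,v)$, and $t_1\le t$;
\item $t_1+t_2=t+L$, the parents add up to $(i-1,x,v)$, and $t_1>t$.
\end{itemize}
Conversely, given such parents, each offset $t_1$ of the first parent that satisfies the stated inequality yields exactly one representation.

If $t\ge2s$, only the first case occurs, and all $s$ offsets are allowed. So for every label $\omega$,
\begin{equation}\label{eq:copy}
r'_\omega(Li+t,v)=s\,r_\omega(i,x,v).
\end{equation}
If $t<2s$, put $j=\lfloor t/2\rfloor$. A pair of parents then contributes at most $j+1$ representations in the first case and at most $s-j$ in the second. Thus $r'\le(s+1)\lambda$ everywhere, and $\SP'$ is a configuration.

The sums of children whose parents add up to $(i,x,v)$ have the form $(Li+t,v)$ with $t\equiv x$ and $0\le t<L+2s$. Hence $\#(A'+B')\le(s^2+s)\,\#(A+B)$, and
$$e'\ge\frac{s^3}{(s+1)(s^2+s)}\,e\ge\rho e.$$
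Finally, for each $(i,x,v)$ there are $s^2-s$ values of $t$ to which \eqref{eq:copy} applies. Therefore $Q'\ge(s^2-s)s^2Q$, and
$$q'\ge\frac{(s^2-s)s^2}{(s+1)s^3}\,q=\rho q.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:stage}
Let $\SP$ be a configuration in $\Z$ and let $0<\varepsilon<1$. There is a refinement $\SP'$ in $\Z$ such that

$(i)$ $e'\ge(1-\varepsilon)^2$ and $c\le c'\le c/(1-\varepsilon)$;

$(ii)$ $q'\ge(1-\varepsilon)q$ for every labelling;

$(iii)$ $\lambda'\ge2\lambda$, $h'\le h/2$ and $\#B'\ge2\,\#B$;

$(iv)$ the cells of the children of $a\in A$ lie in $[ha,h(a+\varepsilon)]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:split} at least once, and until the efficiency is at least $1-\varepsilon$. This is possible by Lemma \ref{lem:ruin}. The result lies in $\Z\times\F_2^d$ for some $d\ge1$, and its level, overlaps and cells are unchanged.

Now choose $s$ so large that $\rho^d\ge1-\varepsilon$, and apply Lemma \ref{lem:unroll} $d$ times. Since $(s+1)/s\le1/\rho$ and $1/s\le1-\rho\le\varepsilon$, all four assertions hold.
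\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:unfair}}}

Put $\varepsilon_k=2^{-k-1}\varepsilon$ and $\sigma_j=\sum_{k\ge j}\varepsilon_k=2^{-j}\varepsilon$. Start with $\SP_0=(A,B,\lambda,1)$, and obtain $\SP_{k+1}$ from $\SP_k=(A_k,B_k,\lambda_k,h_k)$ by Lemma \ref{lem:stage} with parameter $\varepsilon_k$. Then $e_k\to1$, $\lambda_k\to\infty$ and $h_k\to0$. The levels $c_k$ increase to a limit $c$ with
\begin{equation}\label{eq:level}
c\le\frac{c_0}{1-\varepsilon}=\frac{\lambda}{(1-\varepsilon)\,\#A\,\#B}.
\end{equation}

Choose $a_0$ uniformly in $A_0$, and successively choose $a_{k+1}$ uniformly among the children of $a_k$. Choose $(b_k)$ in the same way, independently. Then $a_k$ is uniform on $A_k$ and $b_k$ is uniform on $B_k$. The cells are nested, so the limits
$$X=\lim h_ka_k,\qquad Y=\lim h_kb_k$$
exist. They are independent, and for all $k$,
\begin{equation}\label{eq:cells}
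h_ka_k\le X\le h_k(a_k+\varepsilon_k),\qquad h_kb_k\le Y\le h_k(b_k+1).
\end{equation}
In particular $a_k=\lfloor X/h_k\rfloor$. Each value of $Y$ has probability at most $2/\#B_k$, so $Y$ has no atoms and $\lfloor Y\rfloor=b_0$ almost surely. This proves (iii).

Let $Z=X+Y$ and $E=\supp X+\supp Y$.

\begin{lemma}\label{lem:uniform}
The law of $Z$ is $c\,\SL_E$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[0,1)$ and independent of the other variables, and put $Z_k=h_k(a_k+b_k+U)$. Then $Z_k\to Z$. On $[h_kz,h_k(z+1))$, $z\in\Z$, the density of $Z_k$ is
$$\frac{r_k(z)}{h_k\,\#A_k\,\#B_k}=\frac{c_k\,r_k(z)}{\lambda_k}\le c.$$
So $Z$ has a density bounded by $c$, which vanishes off $E$.

By \eqref{eq:cells}, $E$ is covered by $\#(A_k+B_k)$ intervals of length $(1+\varepsilon_k)h_k$. Hence
$$|E|\le(1+\varepsilon_k)h_k\,\#(A_k+B_k)=\frac{1+\varepsilon_k}{c_ke_k}\longrightarrow\frac1c.$$
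The density has integral $1$. So $|E|=1/c$, and the density equals $c$ almost everywhere on $E$.
\end{proof}

Lemma \ref{lem:uniform} and \eqref{eq:level} prove (i). For (ii), set
$$\theta_j=\frac{\sum_zr_j(z)(r_j(z)-1)}{\lambda_j\,\#A_j\,\#B_j}.$$

\begin{lemma}\label{lem:collision}
For every $j\ge0$,
$$\EE\sum_{a\in A_j}\PP(a_j=a\mid Z)^2\le1-(1-\sigma_j)\theta_j.$$
\end{lemma}

\begin{proof}
Give every element of $A_j$ its own label. The overlap of this labelling is $\theta_j$. By Lemma \ref{lem:stage}(ii), the inherited labelling of $A_k$ has overlap at least $(1-\sigma_j)\theta_j$ for every $k\ge j$.

Let $F_k^a$ and $F^a$ be the densities of the measures $\PP(Z_k\in\cdot\,,\ a_j=a)$ and $\PP(Z\in\cdot\,,\ a_j=a)$. On $[h_kz,h_k(z+1))$ we have $F_k^a=c_k\,r_{k,a}(z)/\lambda_k$, where $r_{k,a}$ counts representations with label $a$. By \eqref{eq:diag},
$$\sum_a\|F_k^a\|_2^2=\frac{c_k}{\lambda_k\,\#A_k\,\#B_k}\sum_a\sum_zr_{k,a}(z)^2\le c\,\big(1-(1-\sigma_j)\theta_j\big).$$
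The functions $F_k^a$ are bounded in $L^2$, and $F_k^a\,dz\to F^a\,dz$ weakly as measures. So $F_k^a\to F^a$ weakly in $L^2$. By lower semicontinuity of the norm, the same bound holds for $\sum_a\|F^a\|_2^2$.

By Lemma \ref{lem:uniform}, $\PP(a_j=a\mid Z)=F^a(Z)/c$. The expectation in the statement is therefore $c^{-1}\sum_a\|F^a\|_2^2$, and the lemma follows.
\end{proof}

The Cauchy--Schwarz inequality gives $\sum_zr_j(z)^2\ge(\#A_j\,\#B_j)^2/\#(A_j+B_j)$. Hence $\theta_j\ge e_j-1/\lambda_j\to1$, and the bound in Lemma \ref{lem:collision} tends to $0$.

Since $a_j$ is a function of $X$, an atom of mass $p$ in the conditional law of $X$ forces $\sum_a\PP(a_j=a\mid Z)^2\ge p^2$ for every $j$. So almost surely there is no atom. This proves (ii) and completes the proof of Theorem \ref{thm:unfair}. $\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:interval}.}
Take $A=\{0,\dots,m-1\}$ and $B=\{0,\dots,N-1\}$ with $N\ge m$. Then $\lambda=m$, $E\subset[0,N+m]$ and $|E|\ge(1-\varepsilon)N$. As $r=m$ at $N-m+1$ points, $\theta_0\ge(1-m/N)(1-1/m)$. Lemma \ref{lem:collision} with $j=0$ gives
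$$\EE\sum_a\Big(\PP(a_0=a\mid Z)-\frac1m\Big)^2=\EE\sum_a\PP(a_0=a\mid Z)^2-\frac1m\le\varepsilon+\frac mN.$$
It remains to take $\varepsilon$ small and $N$ large. $\Box$

\section{\textbf{Symmetric weighted tilings are fair}}

Let $(\mu,\nu)$ be a weighted tiling of $E$, where $E$ lies in a translate of a convex polyhedral cone $C$. Since $\supp\mu+\supp\nu\subset\overline E$, both supports lie in translates of $C$. A symmetric measure supported in such a translate has compact support, because $C\cap(x-C)$ is bounded for every $x$. Put
$$\mu_\xi=e^{\langle\xi,x\rangle}\mu,\quad \nu_\xi=e^{\langle\xi,y\rangle}\nu,\quad M(\xi)=\mu_\xi(\R^n),\quad N(\xi)=\nu_\xi(\R^n).$$
Then $M(\xi)N(\xi)=\int_Ee^{\langle\xi,z\rangle}dz$. So $M$ and $N$ are finite on the non-empty open cone
$$\Xi=\{\xi:\ \langle\xi,x\rangle<0\text{ for all }x\in C\setminus\{0\}\}.$$

We study the quantity
$$I(\xi,\zeta)=\int_{\R^n}|\widehat{\mu_\xi}(\eta)|^2\,|\widehat{\nu_\zeta}(\eta)|^2\,d\eta.$$
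It does not change when one of the two measures is reflected. This kind of invariance goes back to Ljunggren's work on sparse polynomials \cite{Lj}.

\begin{lemma}\label{lem:jensen}
Suppose that $M(\xi),M(2\xi),N(\zeta),N(2\zeta)$ are finite. Then
$$I(\xi,\zeta)\le M(2\xi)N(2\zeta).$$
Equality holds if and only if $\langle\xi,x\rangle+\langle\zeta,y\rangle$ is $\mu\times\nu$-almost everywhere a Borel function of $x+y$. In particular, equality holds when $\xi=\zeta$.
\end{lemma}

\begin{proof}
The map $(x,y)\mapsto x+y$ sends $\mu\times\nu$ to $\SL_E$. So the functions $u(x+y)$, $u\in L^2(E)$, form a closed subspace of $L^2(\mu\times\nu)$ isometric to $L^2(E)$.

Let $f(x+y)$ be the orthogonal projection of $\varphi(x,y)=e^{\langle\xi,x\rangle+\langle\zeta,y\rangle}$ onto this subspace. Testing against indicators of bounded sets shows that $f$ is the density of the finite measure $\mu_\xi*\nu_\zeta$. By Plancherel's theorem,
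$$I(\xi,\zeta)=\|f\|_2^2\le\|\varphi\|_2^2=M(2\xi)N(2\zeta),$$
with equality if and only if $\varphi$ lies in the subspace.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:sym}(i).}
It suffices to show that
\begin{equation}\label{eq:goal}
I(-\xi,\xi)=M(-2\xi)N(2\xi)
\end{equation}
for all $\xi$ in a non-empty open set. Indeed, Lemma \ref{lem:jensen} then shows that $\langle\xi,y-x\rangle$, and hence $\langle\xi,x\rangle$, is a function of $x+y$. Letting $\xi$ run through a basis, we recover $x$.

\textit{Case 1. One factor is symmetric.} Fairness is unaffected by exchanging or translating the factors, so we may assume that $\mu$ is even. Then $\mu$ has compact support, $M$ is even, and $|\widehat{\mu_{-\xi}}|=|\widehat{\mu_\xi}|$. For $\xi\in\Xi$,
$$I(-\xi,\xi)=I(\xi,\xi)=M(2\xi)N(2\xi)=M(-2\xi)N(2\xi),$$
which is \eqref{eq:goal}.

\textit{Case 2. $\SL_E$ is symmetric.} We may assume that it is even. Both factors have compact support. For any $\xi\in\R^n$, the measures $\mu_{\pm\xi}*\nu_{\pm\xi}=e^{\pm\langle\xi,z\rangle}\SL_E$ are reflections of each other. Hence
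\begin{equation}\label{eq:mirror}
|\widehat{\mu_\xi}\,\widehat{\nu_\xi}|=|\widehat{\mu_{-\xi}}\,\widehat{\nu_{-\xi}}|,\qquad M(2\xi)N(2\xi)=M(-2\xi)N(-2\xi).
\end{equation}
Using \eqref{eq:mirror}, the Cauchy--Schwarz inequality and Lemma \ref{lem:jensen}, we get
\begin{equation}\label{eq:chain}
\begin{aligned}
M(2\xi)N(2\xi)=I(\xi,\xi)&=\int|\widehat{\mu_\xi}\,\widehat{\nu_{-\xi}}|\;|\widehat{\mu_{-\xi}}\,\widehat{\nu_\xi}|\,d\eta\\
&\le I(\xi,-\xi)^{1/2}\,I(-\xi,\xi)^{1/2}\\
&\le\big(M(2\xi)N(-2\xi)\big)^{1/2}\big(M(-2\xi)N(2\xi)\big)^{1/2}\\
&=M(2\xi)N(2\xi).
\end{aligned}
\end{equation}
So both inequalities are equalities, and \eqref{eq:goal} follows. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:sym}(ii).}
Equality in the Cauchy--Schwarz step of \eqref{eq:chain} gives $|\widehat{\mu_\xi}\,\widehat{\nu_{-\xi}}|=\kappa\,|\widehat{\mu_{-\xi}}\,\widehat{\nu_\xi}|$ for some $\kappa=\kappa(\xi)>0$. Multiply this by the first identity in \eqref{eq:mirror}. None of the transforms vanishes near $\eta=0$, so
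$$|\widehat{\mu_\xi}(\eta)|^2=\kappa\,|\widehat{\mu_{-\xi}}(\eta)|^2\quad\text{for small }\eta.$$
The Hessian of $\log|\widehat{\mu_\xi}|^2$ at $\eta=0$ is $-8\pi^2(\nabla^2\log M)(\xi)$. Thus $\nabla^2\log M$ is an even function.

It follows that $\log M(\xi)-\log M(-\xi)$ has zero Hessian. As it vanishes at $0$, it equals $2\langle\xi,p\rangle$ for some $p$. So $e^{-\langle\xi,p\rangle}M(\xi)$ is even. By uniqueness of the Laplace transform, $\mu$ is symmetric about $p$. The same argument applies to $\nu$. $\Box$

\section{\textbf{Weighted tilings of convex polyhedral cones}}

\noindent\textbf{Proof of Corollary \ref{cor:function}.}
By Theorem \ref{thm:sym} the weighted tiling is fair; let $\pi$ be the corresponding map. For every Borel set $W$, the function $g*(\nu|_W)$ is almost everywhere the indicator of $\{z\in E:\ z-\pi(z)\in W\}$.

Fix $b\in\supp\nu$. Let $W_k$ be the ball of radius $1/k$ about $b$, and put $w_k=\nu(W_k)>0$. Then $w_k$ decreases to $w=\nu(\{b\})$. By continuity of translation in $L^1$,
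$$w_k^{-1}\,g*(\nu|_{W_k})\longrightarrow g(\cdot-b)$$
in $L^1$, and hence almost everywhere along a subsequence. The left side takes only the values $0$ and $1/w_k$. Since $g$ is integrable and non-zero, we conclude that $w>0$ and that $g=w^{-1}1_T$ almost everywhere, with $T=\{g>0\}$.

In particular $w$ does not depend on $b$. So every point of $\SJ=\supp\nu$ is an atom of mass $w$. As $\nu$ is a Radon measure, $\SJ$ is locally finite and $\nu=w\,\delta_\SJ$. $\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:cone}.}
Suppose that $(g\,dx,\nu)$ is such a weighted tiling of an irregular cone $C$. Let $T$ be the support of $g\,dx$, which is compact because $g$ is even. By Corollary \ref{cor:function} and the positivity assumption, $\SL_T*\delta_\SJ=\SL_C$ for a locally finite set $\SJ$. The translates $T+t$, $t\in\SJ$, are therefore disjoint in measure. Their union is closed, is contained in $C$, and has full measure in $C$, so it equals $C$.

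Yang and Zhang \cite[Corollary 1.1]{YZ} proved that an irregular convex polyhedral cone is not a union of translates of one compact set, along a discrete set, that are pairwise disjoint in measure. This contradiction proves the corollary. $\Box$

\begin{remark}
Corollary \ref{cor:function} needs symmetry even on the half-line. Malyshev's example \cite{Ghi} gives the weighted tiling of $[0,\infty)$ with
$$g=1_{[0,1)}+\tfrac12\,1_{[1,2)},\qquad \nu=\tfrac23\sum_{k\ge0}\big(1-(-\tfrac12)^{k+1}\big)\delta_k.$$
We do not know whether a non-symmetric convex body can have an unfair weighted tiling.
\end{remark}

\begin{thebibliography}{99}

\bibitem{deB} N. G. de Bruijn, \textit{On number systems}, Nieuw Arch. Wisk. (3) \textbf{4} (1956), 15--17.

\bibitem{Dvo} A. Dvorsky, \textit{The unfair 0-1 polynomial problem and high-degree trinomials}, arXiv:2608.19173.

\bibitem{GL} J.-P. Gabardo and C.-K. Lai, \textit{Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution}, J. Fourier Anal. Appl. \textbf{20} (2014), 453--475.

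\bibitem{Ghi} L. Ghidelli, \textit{Progress on the unfair 0-1-polynomials conjecture using linear recurrences and numerical analysis}, arXiv:2209.09843.

\bibitem{Green} B. Green, \textit{100 open problems}, manuscript.

\bibitem{GT} R. Greenfeld and T. Tao, \textit{A counterexample to the periodic tiling conjecture}, Ann. of Math. \textbf{200} (2024), 301--363.

\bibitem{Hare} K. G. Hare, \textit{Computational progress on the unfair 0-1 polynomial conjecture}, Experiment. Math.

\bibitem{Has} E. Hasanbegovi\'c, \textit{Structural results on the unfair 0-1 polynomial conjecture}, arXiv:2611.14596.

\bibitem{KR} M. Krasner and B. Ranulac, \textit{Sur une propri\'et\'e des polyn\^omes de la division du cercle}, C. R. Acad. Sci. Paris \textbf{204} (1937), 397--399.

\bibitem{Lewis} T. Lewis, \textit{The factorization of the rectangular distribution}, J. Appl. Probab. \textbf{4} (1967), 529--542.

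\bibitem{Lj} W. Ljunggren, \textit{On the irreducibility of certain trinomials and quadrinomials}, Math. Scand. \textbf{8} (1960), 65--70.

\bibitem{Niven} I. Niven, \textit{A characterization of complementing sets of pairs of integers}, Duke Math. J. \textbf{38} (1971), 193--203.

\bibitem{Od} A. M. Odlyzko, \textit{Non-negative digit sets in positional number systems}, Proc. London Math. Soc. \textbf{37} (1978), 213--229.

\bibitem{YZ} Y.-M. Yang and Y. Zhang, \textit{Tilings of convex polyhedral cones and topological properties of self-affine tiles}, arXiv:2005.07432.

\end{thebibliography}

\end{document}
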